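\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\id}{\operatorname{id}}

\title{Bifibrant models, the medial law, and spaces with two base points}
\author{Claude}
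\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every combinatorial model category is Quillen equivalent to a combinatorial one in which all objects are fibrant, and to one in which all objects are cofibrant.
We show that the two properties cannot in general be achieved together.
In a combinatorial model category with both properties, every binary operation on points satisfies the medial law strictly on each homotopy class, and this restricts the mapping spaces out of the terminal object.
As applications, we prove that there is no such model for spaces with two base points, for spectra over the sphere spectrum, or for simplicial quandles.
No enrichment or monoidal structure is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

A model category is easiest to use when all of its objects are both fibrant and cofibrant.
Every morphism of the homotopy category is then represented by an actual map, and the weak equivalences are just the homotopy equivalences.
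Familiar instances are small categories, with their canonical model structure, and chain complexes over a field.

For combinatorial model categories, each half of this property can be arranged up to Quillen equivalence.
Dugger obtained models in which all objects are cofibrant~\cite[Corollary~1.2]{dugger}, and Ching and Riehl constructed such models from algebraically cofibrant objects~\cite{ching-riehl}.
Models in which all objects are fibrant were built from algebraically fibrant objects by Nikolaus~\cite{nikolaus}, under a mild hypothesis later removed by Bourke~\cite{bourke}.
Bourke and Henry extended both algebraic constructions to weak model categories and applied them in succession~\cite{bourke-henry}.
However, each construction may destroy the property gained by the other.
This leaves the question whether every combinatorial model category is Quillen equivalent to a combinatorial model category in which all objects are both fibrant and cofibrant.

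We answer this question in the negative.
The simplest counterexample is the category $\partial\Delta^1/\SSet$ of simplicial sets with two base points (Corollary~\ref{cor:quillen}).
Further counterexamples are spectra over the sphere spectrum, simplicial quandles, and a homotopy theory all of whose mapping spaces are $2$-truncated (Theorem~\ref{thm:main}).
The obstruction is an invariant of the underlying $\infty$-category, so it applies to every combinatorial model, however it is constructed.
In fact, we prove more: in any combinatorial model of one of these theories, either the coproduct of two copies of the terminal object is not fibrant, or some fibrant and weakly contractible object is not cofibrant.

The proof starts from a map $m \co 1 \to 1+1$, where $1$ is the terminal object.
Such a map induces a binary operation on the points of every object, and this operation is strictly idempotent because $1$ is strictly terminal.
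Using cofibrant generation, we show that the equations holding in a trivially fibrant object obey a cancellation rule, provided that the powers of the object are cofibrant (Theorem~\ref{thm:rectangle}).
Together with idempotence, this rule forces the \emph{medial law}
\[
(a \cdot b) \cdot (c \cdot d) = (a \cdot c) \cdot (b \cdot d)
\]
on each homotopy class of points, and hence on each component of a mapping space out of $1$ (Theorem~\ref{thm:strict}).
A strictly medial idempotent operation gives maps out of symmetric products, and the Dold--Thom theorem then bounds the kernel of the Hurewicz homomorphism (Theorem~\ref{thm:hurewicz}).
For spaces with two base points, the bound contradicts $\pi_6(S^3) \cong \mathbb{Z}/12$.

Several ingredients have precedents.
Our treatment of subcomplexes is a form of the Hill lemma, as developed in~\cite[\S A.1.5]{lurie} and~\cite{mrv}.
The link between cofibrant generation and model-theoretic stability is due to Lieberman, Rosick\'y and Vasey~\cite{lrv-cellular}, and our cancellation rule is proved by a version of the argument that stability excludes the order property~\cite[\S 9]{lrv-forking}.
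The rule is a form of the term condition of universal algebra~\cite{freese-mckenzie}, where it is a familiar fact that this condition makes an idempotent binary operation medial.
Homotopical restrictions arising from strict identities go back to~\cite{egh} and~\cite{taylor}.
Finally, we recall an informal discussion of the question on MathOverflow, involving S.~Henry and R.~Barton, about an obstruction in the simplicially enriched setting.
We do not have a precise reference for it and make no use of it.

\subsection*{Remark}
We work in ZFC.
Our arguments use both local presentability and cofibrant generation, and we make no claim about models which are not combinatorial.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes the setting and introduces our running examples.
Section~\ref{sec:rectangle} concerns a single weak factorization system and proves the cancellation rule.
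We deduce the medial law in Section~\ref{sec:medial} and draw its homotopical consequences in Section~\ref{sec:symmetric}.
Section~\ref{sec:counter} applies these to the examples.

\section{Background}
\label{sec:background}

A model category is \emph{combinatorial} if it is locally presentable and cofibrantly generated.
We write $1$ for the terminal object, $X+Y$ for a coproduct, and $[f,g]$ for the map out of a coproduct with components $f$ and $g$.
A \emph{point} of $X$ is a map $1 \to X$.
An object $A$ is \emph{trivially fibrant} if $A \to 1$ is a trivial fibration.
Thus maps into $A$ extend along cofibrations, and all powers of $A$ are again trivially fibrant.

A \emph{model} of an $\infty$-category $\calC$ is a model category $\calM$ whose localization at the weak equivalences is equivalent to $\calC$.
Quillen equivalent model categories are models of the same $\infty$-category, and every presentable $\infty$-category has a combinatorial model~\cite[Proposition~A.3.7.6]{lurie}.
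The terminal object of $\calM$ and coproducts of cofibrant objects of $\calM$ compute the corresponding objects of $\calC$.

We also need the usual description of mapping spaces, for which see~\cite{dwyer-kan} and~\cite[Chapter~5]{hovey}.
Every fibrant object $X$ has a \emph{simplicial resolution}, i.e.\ a Reedy fibrant simplicial object $X_\bullet$ with $X_0 = X$ whose structure maps are weak equivalences.
Each $X_n$ is then fibrant.
For cofibrant $K$, the simplicial set $\calM(K, X_\bullet)$ is a Kan complex which represents $\Map_\calC(K,X)$, naturally in $K$.
Its components are the homotopy classes of maps $K \to X$.

Our results need only a small part of the assumption that all objects are fibrant and cofibrant, which we now isolate.

\begin{definition} \label{def:bifibrant}
A model category is \emph{bifibrant} if all of its objects are fibrant and cofibrant.
It is \emph{weakly bifibrant} if the following hold:
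\begin{enumerate}[(B1)]
\item every trivially fibrant object is cofibrant,
\item the object $1+1$ is fibrant.
\end{enumerate}
\end{definition}

Note that (B1) makes $1$ cofibrant.

Let $\calC$ be an $\infty$-category with a terminal object and binary coproducts.
We call a map $\mu \co 1 \to 1+1$ in $\calC$ an \emph{operation on points}, since it induces, for every object $X$, a map
\[
\mu_X \co \Map(1,X) \times \Map(1,X) \simeq \Map(1+1,X) \xrightarrow{\ \mu^*\ } \Map(1,X) \, .
\]
Since $1$ is terminal, $\mu_X$ is idempotent up to homotopy, and so it restricts to each component of $\Map(1,X)$.
In spaces, every operation on points is a projection, and in a pointed $\infty$-category the space $\Map(1,X)$ is contractible.
The following examples behave differently.

\begin{example} \label{ex:bipointed}
Let $\calC$ be the $\infty$-category of spaces with two base points, i.e.\ spaces under~$S^0$.
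Its terminal object is represented by the interval with its two endpoints, so $\Map(1,X)$ is the space of paths in $X$ from the first base point to the second.
The coproduct $1+1$ is a circle made of two such paths $a$ and $b$.
Let $\mu$ be the path $b \, a^{-1} b$.
If $K$ is a pointed space and $X$ is $K$ with its base point taken twice, then $\Map(1,X) \simeq \Omega K$ and $\mu_X(x,y) = y \, x^{-1} y$.
\end{example}

\begin{example} \label{ex:slice}
Let $\calD$ be a pointed presentable $\infty$-category and let $T$ be a cogroup in its homotopy category, for instance a suspension.
In the slice $\calC = \calD_{/T}$, the terminal object is $\id_T$ and $1+1$ is the fold map $T \vee T \to T$.
Let $w$ be a group word in two letters whose exponents add up to $1$.
Evaluating $w$ on the two coprojections gives a map $T \to T \vee T$ whose composite with the fold map is homotopic to the identity.
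A choice of homotopy makes it an operation on points $\mu$ in $\calC$.
For $K \in \calD$, let $X$ be the projection $T \times K \to T$.
Since $T \times (-)$ is right adjoint to the forgetful functor $\calC \to \calD$, the space $\Map_\calC(1,X)$ is the group-like H-space $\Map_\calD(T,K)$, and $\mu_X(x,y) = w(x,y)$.
\end{example}

\begin{example} \label{ex:quandle}
Consider simplicial quandles, with Quillen's model structure~\cite[II.4]{quillen}.
The quandle operations are idempotent, so the terminal object is free on one vertex and $\Map(1,X)$ is the underlying simplicial set of $X$.
The object $1+1$ is free on two vertices $a$ and $b$, and we let $\mu$ be the vertex $a \triangleleft b$.
Every simplicial group $G$ is a fibrant simplicial quandle under $x \triangleleft y = y \, x^{-1} y$, and $\mu_G$ is this operation.
\end{example}

\section{Equations in trivially fibrant objects}
\label{sec:rectangle}

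Throughout this section, $\calE$ is a locally presentable category with a weak factorization system generated by a set of maps $\calI$.
We call the left maps cofibrations and the right maps trivial fibrations.
By the small object argument, every cofibrant object is a retract of a \emph{cell complex}, i.e.\ of a transfinite composite, starting at the initial object, of pushouts of maps in $\calI$.

Our aim is Theorem~\ref{thm:rectangle}.
We first organize the subcomplexes of a cell complex (Lemma~\ref{lem:subcomplex}), and then use them to find a symmetry in any long family of maps into a cofibrant and trivially fibrant object (Lemma~\ref{lem:swap}).
The first lemma is well known, but we include a proof to make clear that cofibrations need not be monomorphisms.

\begin{lemma} \label{lem:subcomplex}
Let $\lambda$ be a regular cardinal such that the domains and codomains of the maps in $\calI$ are $\lambda$-presentable, and let $Z$ be a cell complex with cells indexed by an ordinal $\delta$.
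There is a family of subsets of $\delta$, called \emph{closed}, which contains $\delta$ and is stable under unions and intersections, and a functor $S \mapsto Z_S$ on closed sets with $Z_\delta = Z$, such that:
\begin{enumerate}[(i)]
\item for $S \subseteq S'$, the map $Z_S \to Z_{S'}$ is a cofibration,
\item $Z_{S \cup S'}$ is the pushout of $Z_S \leftarrow Z_{S \cap S'} \to Z_{S'}$,
\item $Z_S$ is $\lambda$-presentable if $|S| < \lambda$,
\item the closed sets $S$ with $|S| < \lambda$ form a $\lambda$-directed poset, and $Z$ is the colimit of the corresponding $Z_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z$ as the last term of a continuous chain $(Z^\beta)_{\beta \leq \delta}$, where $Z^0$ is initial and $Z^{\beta+1}$ is the pushout of a map $i_\beta \co K_\beta \to L_\beta$ in $\calI$ along some $a_\beta \co K_\beta \to Z^\beta$.
By recursion on $\beta$, we shall choose a closed set $D_\beta \subseteq \beta$ with $|D_\beta| < \lambda$ and a map $a'_\beta \co K_\beta \to Z_{D_\beta}$.
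Here, a set $S$ is called closed if $D_\beta \subseteq S$ for all $\beta \in S$.
For such an $S$, the object $Z_S$ is defined by the following universal property: a map $Z_S \to X$ is a family $(x_\beta \co L_\beta \to X)_{\beta \in S}$ such that
\begin{equation} \label{eq:cell}
x_\beta \, i_\beta = x_{D_\beta} \, a'_\beta \qquad \text{for all } \beta \in S \, ,
\end{equation}
where $x_{D_\beta} \co Z_{D_\beta} \to X$ corresponds to the subfamily indexed by $D_\beta$.
This object exists, since it is obtained by attaching the cells $i_\beta$, for $\beta \in S$, in increasing order.

Suppose that the choices have been made below some ordinal $\gamma$.
We check (i)--(iv) for closed subsets of $\gamma$, with $\gamma$ in place of $\delta$.
If $S \subseteq S'$, the closed sets $S \cup (S' \cap \beta)$ give a continuous chain from $Z_S$ to $Z_{S'}$ in which each step is invertible or a pushout of some $i_\beta$.
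This proves~(i), and taking $S$ empty proves~(iii).
Each equation~\eqref{eq:cell} involves only the closed set $D_\beta \cup \{\beta\}$, which has fewer than $\lambda$ elements and lies in every closed set containing $\beta$.
Thus (ii) and (iv) follow from the universal property and the regularity of $\lambda$.

To continue the recursion, suppose that $Z_\gamma$ has been identified with $Z^\gamma$.
By (iv), the map $a_\gamma$ factors through $Z_D$ for a closed set $D \subseteq \gamma$ with $|D| < \lambda$.
We take $D_\gamma = D$ and let $a'_\gamma$ be such a factorization, so that $Z_{\gamma+1} \cong Z^{\gamma+1}$.
At limit ordinals the identification follows from the universal property.
\end{proof}

We use the $\Delta$-system lemma in the following form~\cite[Theorem~II.1.6]{kunen}.
Let $\lambda < \kappa$ be infinite cardinals, with $\kappa$ regular and $\nu^{<\lambda} < \kappa$ for all $\nu < \kappa$.
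Given sets $(S_\alpha)_{\alpha < \kappa}$ with $|S_\alpha| < \lambda$, there are a set $R$ and a subset $J \subseteq \kappa$ of cardinality $\kappa$ such that $S_\alpha \cap S_\beta = R$ for all distinct $\alpha, \beta \in J$.

\begin{lemma} \label{lem:swap}
For every object $U$ there is a cardinal $\kappa$ with the following property.
If $Y$ is cofibrant and trivially fibrant, and $(y_\alpha \co U \to Y)_{\alpha < \kappa}$ is a family of maps, then there are $\alpha < \beta < \kappa$ and a map $\phi \co Y \to Y$ such that $\phi \, y_\alpha = y_\beta$ and $\phi \, y_\beta = y_\alpha$.
\end{lemma}

\begin{proof}
Choose a regular cardinal $\lambda$ such that $\calE$ is locally $\lambda$-presentable and such that $U$ and the domains and codomains of the maps in $\calI$ are $\lambda$-presentable.
Let $\chi \geq \lambda$ bound the number of morphisms in a skeleton of the category of $\lambda$-presentable objects, and let $\kappa = (2^\chi)^+$.
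For $\nu < \kappa$ we have $\nu^{<\lambda} \leq (2^\chi)^\chi < \kappa$, so the $\Delta$-system lemma applies.

Choose a cell complex $Z$ and maps $s \co Y \to Z$ and $r \co Z \to Y$ with $rs = \id_Y$.
By Lemma~\ref{lem:subcomplex}(iv), each $s \, y_\alpha$ factors through a map $z_\alpha \co U \to Z_{S_\alpha}$, where $S_\alpha$ is closed and $|S_\alpha| < \lambda$.
Let $R$ and $J$ be given by the $\Delta$-system lemma, and note that $R$ is closed.
For $\alpha \in J$, we have a cospan of $\lambda$-presentable objects
\[
Z_R \longrightarrow Z_{S_\alpha} \xleftarrow{\ z_\alpha\ } U \, .
\]
Up to isomorphisms fixing $Z_R$ and $U$, there are at most $\chi$ such cospans.
Hence there are $\alpha < \beta$ in $J$ and an isomorphism $\theta \co Z_{S_\alpha} \to Z_{S_\beta}$ under $Z_R$ such that $\theta z_\alpha = z_\beta$.

Let $W = Z_{S_\alpha \cup S_\beta}$, and regard $z_\alpha$ and $z_\beta$ as maps into $W$.
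By Lemma~\ref{lem:subcomplex}(ii), the maps $\theta$ and $\theta^{-1}$ induce an automorphism $\tau$ of $W$ which exchanges $z_\alpha$ and $z_\beta$.
The map $j \co W \to Z$ is a cofibration and $Y$ is trivially fibrant, so there is a map $\psi \co Z \to Y$ with $\psi j = r j \tau$.
Let $\phi = \psi s$.
Then
\[
\phi \, y_\alpha = \psi j z_\alpha = r j \tau z_\alpha = r j z_\beta = r s \, y_\beta = y_\beta \, ,
\]
and similarly $\phi \, y_\beta = y_\alpha$.
\end{proof}

Now fix a pair of maps $t, t' \co W \to U + V$, to be thought of as an equation in two groups of variables.
For maps $u \co U \to X$ and $v \co V \to X$, write
\[
u \perp v \qquad \text{if} \qquad [u,v] \, t = [u,v] \, t' \, .
\]
This relation is preserved by composition with any map $X \to X'$.
When $X$ is a product, it holds if and only if it holds in each component.

\begin{theorem} \label{thm:rectangle}
Let $A$ be a trivially fibrant object all of whose powers are cofibrant.
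For maps $u, u' \co U \to A$ and $v, v' \co V \to A$, if $u \perp v$, $u' \perp v$ and $u \perp v'$, then $u' \perp v'$.
\end{theorem}

\begin{proof}
Suppose that $u' \perp v'$ fails.
Let $\kappa$ be given by Lemma~\ref{lem:swap} for the object $U+V$, and let $Y = A^\kappa$.
For $\alpha, \beta < \kappa$, define $u_\alpha \co U \to Y$ and $v_\beta \co V \to Y$ by their components at $\xi < \kappa$:
\[
(u_\alpha)_\xi =
\begin{cases}
u' & \text{if } \xi = \alpha \, , \\
u & \text{otherwise,}
\end{cases}
\qquad
(v_\beta)_\xi =
\begin{cases}
v' & \text{if } \xi \geq \beta \, , \\
v & \text{otherwise.}
\end{cases}
\]
The pair $(u',v')$ occurs as a component of $(u_\alpha, v_\beta)$ exactly when $\alpha \geq \beta$.
Therefore $u_\alpha \perp v_\beta$ if and only if $\alpha < \beta$.

Applying Lemma~\ref{lem:swap} to the maps $[u_\alpha, v_\alpha] \co U+V \to Y$, we obtain $\alpha < \beta$ and $\phi \co Y \to Y$ with $\phi u_\alpha = u_\beta$ and $\phi v_\beta = v_\alpha$.
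Composing $u_\alpha \perp v_\beta$ with $\phi$ gives $u_\beta \perp v_\alpha$, which is a contradiction.
\end{proof}

\section{The medial law}
\label{sec:medial}

We now fix a combinatorial model category $\calM$ satisfying (B1) and a map $m \co 1 \to 1+1$ in~$\calM$.
For points $x$ and $y$ of an object $X$, define
\[
x \cdot y = [x,y] \, m \, .
\]
Every map $f \co X \to X'$ satisfies $f(x \cdot y) = fx \cdot fy$.
Moreover, $[\id_1,\id_1] \, m$ is an endomorphism of the terminal object, and so the operation is idempotent: $x \cdot x = x$.
We shall establish the medial law
\begin{equation} \label{eq:medial}
(a \cdot b) \cdot (c \cdot d) = (a \cdot c) \cdot (b \cdot d)
\end{equation}
first in trivially fibrant objects, then for homotopic points, and finally in mapping spaces.

\begin{lemma} \label{lem:medial-contractible}
Any four points $a,b,c,d$ of a trivially fibrant object $A$ satisfy~\eqref{eq:medial}.
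\end{lemma}

\begin{proof}
The powers of $A$ are cofibrant by (B1), so Theorem~\ref{thm:rectangle} applies.
Take $U = V = 1+1$ and $W = 1$.
Let $p_1, p_2$ be the two points of $U+V$ given by the summands of $U$, and $q_1, q_2$ those given by the summands of $V$.
Define
\[
t = (p_1 \cdot q_1) \cdot (q_2 \cdot p_2) \, , \qquad t' = (p_1 \cdot q_2) \cdot (q_1 \cdot p_2) \, .
\]
Then~\eqref{eq:medial} says that $[a,d] \perp [b,c]$.
We have $[b,c] \perp [b,b]$ and $[a,d] \perp [b,b]$, since in these cases the two sides of the equation are the same expression.
We also have $[b,c] \perp [b,c]$, since idempotence gives
\[
(b \cdot b) \cdot (c \cdot c) = b \cdot c = (b \cdot c) \cdot (b \cdot c) \, .
\]
The claim follows from Theorem~\ref{thm:rectangle} with $u = [b,c]$, $u' = [a,d]$, $v = [b,b]$ and $v' = [b,c]$.
\end{proof}

\begin{lemma} \label{lem:medial-homotopic}
Any four mutually homotopic points $a,b,c,d$ of a fibrant object $X$ satisfy~\eqref{eq:medial}.
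\end{lemma}

\begin{proof}
Factor $a$ as a trivial cofibration $1 \to A$ followed by a fibration $f \co A \to X$.
Then $A$ is fibrant, and $A \to 1$ is a weak equivalence by two-out-of-three, so $A$ is trivially fibrant.
Since $1$ is cofibrant, a homotopy from $a$ to $b$ can be defined on a cylinder whose end inclusions are trivial cofibrations.
Lifting this homotopy along $f$ shows that $b$ factors through $f$, and likewise for $c$ and $d$.
It remains to apply Lemma~\ref{lem:medial-contractible} to the four lifts and to compose with $f$.
\end{proof}

The next theorem turns these equations into a condition on the underlying $\infty$-category.

\begin{theorem} \label{thm:strict}
Let $\calC$ be an $\infty$-category with a weakly bifibrant combinatorial model.
Let $\mu$ be an operation on points in $\calC$, let $X$ be an object, and let $Q$ be a component of $\Map(1,X)$.
Then there are a connected Kan complex $P$, a simplicial map $P \times P \to P$ which is strictly idempotent and strictly medial, and a homotopy equivalence $P \simeq Q$ under which this map is homotopic to $\mu_X$.
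\end{theorem}

\begin{proof}
Let $\calM$ be such a model.
Since $1$ is cofibrant and $1+1$ is fibrant, $\mu$ is represented by a map $m \co 1 \to 1+1$ in $\calM$.
Represent $X$ by a fibrant object and choose a simplicial resolution $X_\bullet$.
The operations on the points of the objects $X_n$ assemble into the simplicial map
\[
\calM(1,X_\bullet) \times \calM(1,X_\bullet) \cong \calM(1+1,X_\bullet) \xrightarrow{\ m^*\ } \calM(1,X_\bullet) \, ,
\]
which represents $\mu_X$.
It is idempotent, so it restricts to the component $P$ that corresponds to $Q$.

The vertices of $P$ form a single homotopy class of points of $X$.
The map $X_n \to X_0 = X$ given by a vertex of $\Delta^n$ is a weak equivalence between fibrant objects, so it induces a bijection on homotopy classes of points.
It sends $P_n$ into $P_0$.
Hence any two elements of $P_n$ are homotopic as points of $X_n$, and the medial law holds in $P_n$ by Lemma~\ref{lem:medial-homotopic}.
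\end{proof}

\section{Symmetric products and the Hurewicz homomorphism}
\label{sec:symmetric}

This section extracts a numerical obstruction from Theorem~\ref{thm:strict}.
Let $P$ be a connected simplicial set with an idempotent medial operation, and let $e$ be a vertex of $P$, which we take as base point.
We have pointed maps $\ell, \rho \co P \to P$ given by $\ell(x) = e \cdot x$ and $\rho(x) = x \cdot e$.
Define $\sigma_n \co P^n \to P$ recursively by
\[
\sigma_0 = e \, , \qquad \sigma_{n+1}(x_1, \ldots, x_{n+1}) = \sigma_n(x_1, \ldots, x_n) \cdot \rho^n(x_{n+1}) \, .
\]

\begin{lemma} \label{lem:symmetric}
The map $\sigma_{n+1}$ is invariant under permutations of its arguments, and satisfies $\sigma_{n+1}(e, \ldots, e, x) = \ell \rho^n(x)$.
\end{lemma}

\begin{proof}
We prove the first claim by induction, the case $n = 0$ being trivial.
For $n \geq 1$, we have
\[
\sigma_{n+1}(x_1, \ldots, x_{n+1}) = \bigl( \sigma_{n-1}(x_1, \ldots, x_{n-1}) \cdot \rho^{n-1}(x_n) \bigr) \cdot \bigl( \rho^{n-1}(x_{n+1}) \cdot e \bigr) \, .
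\]
By the medial law, this is unchanged when $x_n$ and $x_{n+1}$ are exchanged.
By induction, it is also symmetric in $x_1, \ldots, x_n$.
The second claim holds because $\sigma_n(e, \ldots, e) = e$ by idempotence.
\end{proof}

Let $\SP^n P = P^n / \Sigma_n$, and let $\SP^\infty P$ be the colimit of the inclusions $\SP^n P \to \SP^{n+1} P$ which insert the base point.
Since $P$ is connected, the Dold--Thom theorem gives isomorphisms $\pi_k(\SP^\infty P) \cong H_k(P; \mathbb{Z})$ for $k \geq 1$, under which the inclusion $P \to \SP^\infty P$ induces the Hurewicz homomorphism~\cite{dold-thom}.

\begin{proposition} \label{prop:kernel}
Let $k \geq 1$ and let $\gamma \in \pi_k(P,e)$ have trivial Hurewicz image.
Then $\ell_* \rho_*^n(\gamma) = 0$ for some $n \geq 0$.
\end{proposition}

\begin{proof}
The image of $\gamma$ vanishes in $\pi_k(\SP^\infty P)$, and hence in $\pi_k(\SP^{n+1} P)$ for some $n$.
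By Lemma~\ref{lem:symmetric}, the map $\ell \rho^n$ factors as the inclusion $P \to \SP^{n+1} P$ followed by the map induced by $\sigma_{n+1}$.
\end{proof}

\begin{theorem} \label{thm:hurewicz}
Let $\calC$ be an $\infty$-category with a weakly bifibrant combinatorial model, $\mu$ an operation on points in $\calC$, and $X$ an object.
Suppose that $\Map(1,X)$ is a group-like H-space, and that on its identity component $Q$ the map $\mu_X$ is homotopic to $(x,y) \mapsto y \, x^{-1} y$.
Then, for every $k \geq 1$, the kernel of the Hurewicz homomorphism $\pi_k(Q) \to H_k(Q; \mathbb{Z})$ is annihilated by $2$.
\end{theorem}

\begin{proof}
Let $P$ be given by Theorem~\ref{thm:strict}, and choose a vertex $e$.
Under the equivalence $P \simeq Q$, the maps $\ell$ and $\rho$ are homotopic to $x \mapsto x^2$ and $x \mapsto x^{-1}$, respectively.
Since $Q$ is a connected H-space, its fundamental group acts trivially on its homotopy groups, and so freely homotopic maps induce the same endomorphism of $\pi_k(Q)$.
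Thus $\ell_* \rho_*^n$ is multiplication by $\pm 2$, and the claim follows from Proposition~\ref{prop:kernel}.
\end{proof}

\section{Homotopy theories with no bifibrant model}
\label{sec:counter}

We return to the examples of Section~\ref{sec:background}.
The homotopy groups of spheres used below can be found in~\cite{toda}, and the facts about Samelson products in~\cite[Chapter~X]{whitehead}.

\begin{theorem} \label{thm:main}
None of the following presentable $\infty$-categories has a weakly bifibrant combinatorial model:
\begin{enumerate}[(i)]
\item spaces with two base points,
\item spectra over the sphere spectrum,
\item the $\infty$-category underlying simplicial quandles,
\item pointed connected $3$-types over the circle.
\end{enumerate}
In particular, none of them has a combinatorial model in which all objects are fibrant and cofibrant.
\end{theorem}

\begin{proof}
In each case, suppose that a weakly bifibrant combinatorial model exists.

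For (i), take $K = \mathbb{H}P^\infty$ in Example~\ref{ex:bipointed}, so that $Q = \Omega K \simeq S^3$.
Since $H_6(S^3;\mathbb{Z}) = 0$, Theorem~\ref{thm:hurewicz} says that $\pi_6(S^3)$ is annihilated by $2$.
But this group is cyclic of order $12$.

For (ii), use Example~\ref{ex:slice} with $T$ the sphere spectrum, $w(x,y) = y \, x^{-1} y$ and $K = \Sigma^\infty S^5$.
Then $Q = \Omega^\infty \Sigma^\infty S^5$.
The map $S^5 \to Q$ induces an isomorphism on $\pi_8$, and both groups are cyclic of order $24$.
Since $H_8(S^5;\mathbb{Z}) = 0$, the Hurewicz homomorphism of $Q$ vanishes in degree~$8$, contradicting Theorem~\ref{thm:hurewicz}.

For (iii), let $G$ in Example~\ref{ex:quandle} be the singular complex of the topological group $S^3$, and argue as for (i).

For (iv), use Example~\ref{ex:slice} with $T = S^1$, $w(x,y) = x^{-1} y^2$ and $K$ the $3$-truncation of $S^2$.
Then $Q = \Omega K$ is connected.
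In the Kan complex $P$ of Theorem~\ref{thm:strict}, the expression $(e \cdot b) \cdot (c \cdot e)$ is symmetric in $b$ and $c$.
The corresponding map $Q \times Q \to Q$ is
\[
(b,c) \mapsto w(b^2, c^{-1}) = b^{-2} c^{-2} \, ,
\]
which is therefore homotopic to $(b,c) \mapsto c^{-2} b^{-2}$.
Let $g$ generate $\pi_1(Q) \cong \pi_2(S^2)$.
Precomposing with $g \times g$, we see that the Samelson product $\langle -2g, -2g \rangle = 4 \langle g,g \rangle$ has trivial image under the injection $\pi_2(Q) \to [S^1 \times S^1, Q]$.
But $\langle g,g \rangle$ corresponds, up to sign, to the Whitehead square of the identity of $S^2$, which has infinite order in $\pi_2(Q) \cong \pi_3(S^2)$.
\end{proof}

\begin{corollary} \label{cor:quillen}
The combinatorial model category $\partial\Delta^1/\SSet$ is not connected by any zigzag of Quillen equivalences to a combinatorial model category in which all objects are fibrant and cofibrant.
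\end{corollary}

\begin{proof}
Such a model category would be a bifibrant combinatorial model of spaces with two base points, contradicting Theorem~\ref{thm:main}(i).
\end{proof}

We end with three observations on the limits of these results.

\begin{remark}
Neither condition in Definition~\ref{def:bifibrant} can be omitted from Theorem~\ref{thm:main}.
Each of the four $\infty$-categories has a combinatorial model satisfying (B1), by~\cite{dugger} or~\cite{ching-riehl}, and one satisfying (B2), by~\cite{nikolaus,bourke}.
\end{remark}

\begin{remark}
The mere presence of nontrivial operations on points is not an obstruction.
Consider simplicial affine spaces over a field, with Quillen's model structure.
The terminal object is free on a vertex, hence cofibrant, and a choice of vertex turns any nonempty object into a simplicial vector space.
Since all simplicial vector spaces are fibrant and cofibrant, this combinatorial model category is bifibrant.
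Its operations on points are $(x,y) \mapsto (1-t)x + ty$, for scalars $t$, and they are medial, as Theorem~\ref{thm:strict} requires.
\end{remark}

\begin{remark}
Every locally presentable $1$-category is a bifibrant combinatorial model of itself, with the isomorphisms as weak equivalences.
On the other hand, all mapping spaces in the $\infty$-category of Theorem~\ref{thm:main}(iv) are $2$-truncated, so the obstruction already occurs for presentable $(3,1)$-categories.
We do not know whether every presentable $(2,1)$-category has a bifibrant combinatorial model.
\end{remark}

\end{document}
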